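\documentclass[12pt]{amsart}

\usepackage[textheight=240mm, textwidth=169mm, top=20mm, centering]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\BC}{{\mathbb{C}}}
\newcommand{\BP}{{\mathbb{P}}}
\newcommand{\CO}{{\mathcal{O}}}
\newcommand{\OP}{{\mathcal{O}_{\mathbb{P}(E)}(1)}}
\newcommand{\Lam}{\Lambda}
\newcommand{\vph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\ol}{\overline}
\newcommand{\ot}{\otimes}
\newcommand{\wed}{\wedge}
\newcommand{\ai}{\sqrt{-1}}
\newcommand{\qedd}{\hfill {\Large $\triangleleft$}}

\begin{document}

\title[A short proof of metric nefness]
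{A short proof of the metric nefness of direct images \\
under weakly semi-stable K\"ahler morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fujino and Takayama proved that the direct image of a relative adjoint bundle
under a weakly semi-stable K\"ahler morphism is a metrically nef vector bundle
whose $L^2$-metric is semi-positive and diverges at most logarithmically.
We derive all of this, including local freeness, from the known case of
submersions and one elementary two-sided bound for the $L^2$-norm.
The assumption of strictness or of quotient singularities is not needed.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a shorter proof of the main theorem of Fujino and Takayama
\cite[Theorem 1.1]{FT} on direct images of adjoint bundles.
We prove it in the following form.

\begin{thm}\label{mt}
Let $f:X\to Y$ be a weakly semi-stable, locally K\"ahler morphism from a complex
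space onto a complex manifold, with connected fibers of dimension $n$ and with
boundary divisor $B\subset Y$.
Let $(M,h)$ be a Hermitian holomorphic vector bundle on $X$ which is Nakano
semi-positive on $X_{reg}$, and put $E=f_*(K_{X/Y}\ot M)$.
\begin{enumerate}
\item The sheaf $E$ is locally free.
\item The canonical $L^2$-metric on $E|_{Y\sm B}$ has a unique extension to a
Griffiths semi-positive singular Hermitian metric $g$ on $E$.
\item The metric $g$ has at worst logarithmic divergence.
More precisely, take coordinates centered at a point of $B$ with
$B=\{t_1\cdots t_k=0\}$, and a local frame of $E$.
Then there is $C>0$ such that, near the origin and outside $B$, the eigenvalues
of $g$ lie between $C^{-1}$ and $C(-\log|t_1\cdots t_k|)^n$.
\item The universal quotient line bundle $\OP$ on $\BP(E)$ is metrically nef.
\end{enumerate}
\end{thm}

In \cite{FT} it is also assumed that the toroidal structures are strict or that
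$X$ has quotient singularities.
The upper bound there is a constant times $\prod_{j\le k}(-\log|t_j|)^n$.
It follows from (3), because $\sum a_j\le k\prod a_j$ for $a_1,\dots,a_k\ge1$.
The meaning of (4) is as follows.

\begin{dfn}[{\cite[Definition 1.2]{FT}}]\label{mnef}
A holomorphic line bundle $L$ on a Hermitian manifold $(P,\omega)$ is
{\it metrically nef} if, whenever $W\Subset P$ is open and $\ep>0$, some smooth
metric on $L|_W$ has curvature greater than $-\ep\omega$.
\qedd
\end{dfn}

For submersions, \ref{mt} is due to Berndtsson \cite{Be} and
Mourougane--Takayama \cite{MT1}.
Fujino had treated projective varieties and line bundles $M$ by algebraic methods
(see \cite[\S 1]{FT}).
At the singular fibers, \cite{FT} uses three separate arguments.
Assertion (1) comes from restriction to general curves, resolution of
singularities, Grauert--Riemenschneider vanishing, Takegoshi's torsion-freeness
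theorem for all higher direct images, and Grauert's base change theorems.
Assertion (2) comes from the optimal $L^2$-extension theorem for K\"ahler
families, applied on a resolution through the method of \cite{HPS}.
Assertion (3) comes from a simplicial subdivision, local orbifold covers, and an
expansion of fiber integrals.

We replace these three arguments by a single estimate.
For any flat proper family, the spaces of sections on the fibers are, locally on
the base, the kernels of a holomorphic matrix $A(t)$.
In our case they thus carry a Euclidean norm $|\cdot|$ besides the $L^2$-norm
$\|\cdot\|$, and we show that
\begin{equation}\label{key}
	C^{-1}|v|^2\le\|v\|^2\le C(-\log|t_1\cdots t_k|)^n\,|v|^2
	\qquad (t\notin B,\ v\in\ker A(t)).
\end{equation}
The first inequality holds by compactness, since the fibers are reduced.
The second amounts to computing the volume of a product of annuli.
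The main point is that \eqref{key} is proved {\it before} local freeness, and
implies it.
Indeed, $E=\ker A$ is a subbundle wherever its Pl\"ucker vector $p$ is non-zero.
The semi-positivity of $\det g$ outside $B$, together with \eqref{key}, lets $p$
decay at most logarithmically, and so $p$ has no zero.
Assertions (2)--(4) are then read off from \eqref{key}.

As in \cite{FT}, we quote the case of submersions and a regularization theorem.
Apart from these, we use the description by the matrix $A$, which involves no
positivity and takes the place of Grauert's theorems, and the classical extension
theorems for plurisubharmonic (psh) functions.
The space $X$ is never modified or cut down, and no vanishing, torsion-freeness
or $L^2$-extension theorem is applied to the singular family.
Higher direct images do not appear, so we do not reprove their local freeness,
which is a separate result of \cite[\S 2]{FT}.

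Several ideas are borrowed.
The lower bound in \eqref{key} adapts a compactness argument of Fujita
\cite[1.11, 1.12]{Fu}.
Mourougane and Takayama \cite[\S\S 2.3, 3.3]{MT2} used that argument for reduced
fibers, on the locus where $E$ is already known to be locally free, and combined
it with the extension theorems for psh functions.
Estimating fiber volumes in logarithmic coordinates is standard (see, e.g.,
\cite{BJ}).
Recognizing a subbundle through the non-vanishing of its determinant is familiar
from the study of numerically flat bundles \cite[proof of Theorem 1.18]{DPS}.
The passage from logarithmic growth to nefness through Lelong numbers is that of
\cite{FF} and \cite{FT}.

The volume computation is in \S 2, and the quoted results are stated in \S 3.
In \S 4 we draw the consequences of an estimate like \eqref{key} in an abstract
setting.
In \S 5 we prove \eqref{key} and conclude.

Here $f$ is {\it locally K\"ahler} if $Y$ is covered by open sets with K\"ahler
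preimages.
We may assume that $Y$ is connected, of dimension $m$.
We write $X_t$ for the fiber over $t$ as a complex subspace, and
${\rm i}_n=\ai^{\,n^2}$.
The canonical $L^2$-metric is given by
$$
	\|s\|^2=\int_{X_t}h\,{\rm i}_n\,s\wed\ol s
	\qquad (t\notin B,\ s\in H^0(X_t,K_{X_t}\ot M)).
$$

\section{Weak semi-stability and volumes of fibers}

We fix the definition and bound the local volume of the fibers.

\begin{dfn}[{see \cite{AK}, \cite{EH}}]\label{wss}
A proper morphism $f:X\to Y$ onto a complex manifold is
{\it weakly semi-stable} if it is equi-dimensional, its fibers are reduced, and
there are Zariski open sets $U_Y\subset Y$ and $U_X=f^{-1}(U_Y)$ for which $f$ is
toroidal.
The last condition says that the germ of $f$ at each point of $X$ is isomorphic
to a germ of a dominant toric morphism $\phi:X_\sigma\to Y_\tau$ of normal affine
toric varieties, with $U_X$ and $U_Y$ corresponding to the open tori $T_\sigma$
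and $T_\tau$.
The {\it boundary divisor} is $B=Y\sm U_Y$.
\qedd
\end{dfn}

Since $Y$ is smooth, we may take $Y_\tau=\BC^k\times(\BC^*)^{m-k}$, so $B$ has
normal crossings.
Toric varieties are Cohen--Macaulay \cite[Theorem 9.2.9]{CLS}, so the
equi-dimensional map $f$ is flat.
Hence $f$ is a submersion of manifolds near every regular point of every fiber.
Let $\Sigma\subset X$ be the analytic set where $f$ is not a submersion of
manifolds.
It lies over $B$, since $T_\sigma\to T_\tau$ is a submersion.
It meets each fiber in dimension less than $n$, since the fibers are reduced.
Thus $\Sigma$ has codimension at least $2$ in $X$.

\begin{lem}\label{vol}
Let $x\in X$. Let $\beta$ be a generator of the ideal of $B$ near $f(x)$ with
$|\beta|\le e^{-1}$, and put $\Lam=-\log|\beta|$.
Then on some neighborhood $U$ of $x$ the sheaf $K_{X/Y}$ is free, with a
generator $\eta$ such that
$$
	\int_{X_t\cap U}{\rm i}_n\,\eta\wed\ol\eta\le C\Lam(t)^n
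	\qquad (t\in f(U)\sm B)
$$
for a constant $C$.
\end{lem}

\begin{proof}
We work in a toric model at $x$.
Let $t_1,\dots,t_m$ be the coordinates of $Y_\tau$, also viewed as characters of
$T_\sigma$, and put $b=t_1\cdots t_k$.
Then $b/\beta$ is a unit.
Choose characters $z_1,\dots,z_n$ so that $(z,t):T_\sigma\to(\BC^*)^{n+m}$ is an
isogeny, say of degree $d$.

{\it Step 1: The generator.}
Put
$$
	\eta=\frac{dz_1}{z_1}\wed\dots\wed\frac{dz_n}{z_n},\qquad
	\theta=\eta\wed\frac{dt_1}{t_1}\wed\dots\wed\frac{dt_m}{t_m}.
$$
Being a non-zero invariant form of top degree, $\theta$ has no zero on $T_\sigma$
and has a simple pole along each component of $X_\sigma\sm T_\sigma$.
Near $x$, the function $b$ vanishes exactly on these components, because
$U_X=f^{-1}(U_Y)$.
It vanishes to order one, because $f$ is a submersion outside $\Sigma$.
So $b\theta$ has neither zeros nor poles, and it generates $K_X$ near $x$ by
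normality.
Up to a unit, $b\theta$ equals $\eta\wed dt_1\wed\dots\wed dt_m$.
Hence the relative form $\eta$ generates $K_{X/Y}$.

{\it Step 2: The volume.}
Near $x$, the poles of $z_i^{\pm1}$ lie in $\{b=0\}$.
So for large $\ell$ all the functions $b^\ell z_i^{\pm1}$ are holomorphic and
bounded on a small neighborhood $U$ of $x$.
As $\Lam\ge1$, this gives $|\log|z_i||\le c\Lam(t)$ on $X_t\cap U$, with $c$
independent of $t\notin B$.
Thus $z$ maps $X_t\cap U$, at most $d$-to-one, into a product of $n$ annuli, and
$$
	\int_{X_t\cap U}{\rm i}_n\,\eta\wed\ol\eta
	\le d\,\Big(\int_{|\log|\zeta||\le c\Lam(t)}
		\frac{\ai\,d\zeta\wed d\ol\zeta}{|\zeta|^2}\Big)^n
	= d\,(8\pi c\Lam(t))^n. \qedhere
$$
\end{proof}

\begin{rem}
This remark concerns only conventions.
The toric models in \ref{wss} are convergent, as are those used in
\cite[\S 5]{FT}.
One often asks only for formal isomorphisms $\hat\alpha$ and
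$\hat t=(\hat t_j)$ onto the models of $X$ and $Y$, respecting the boundaries,
with $\phi\circ\hat\alpha=\hat t\circ f$.
This is equivalent (compare \cite{De} in the algebraic case).
Indeed, each $\hat t_j$ is a unit or defines a formal branch of $B$, and such
branches converge.
So there are formal units $u_j\equiv1$ modulo $\mathfrak m^2$ for which
$t_j=u_j\hat t_j$ converges.
Lift $(u_j\circ f)_j$ through the submersion $T_\sigma\to T_\tau$ to a formal map
$w\equiv1$ modulo $\mathfrak m^2$.
Then $w\hat\alpha$ is a formal solution of the analytic equation
$\phi\circ\alpha=t\circ f$ for a map $\alpha$ into $X_\sigma$.
By Artin approximation \cite{Ar}, there is a convergent solution
$\alpha\equiv\hat\alpha$ modulo $\mathfrak m^2$.
It is an isomorphism of germs, and it respects the boundaries because they are
the preimages of those of the bases.
\qedd
\end{rem}

\section{Some preliminaries}

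We state the four results that we quote, and add a simple lemma.
The first result will be applied only over $Y\sm B$.

\begin{thm}[{\cite[Theorem 1.2]{Be}, \cite[Theorem 1.1]{MT1}}]\label{smooth}
Let $f:X\to Y$ be a proper surjective submersion with connected fibers from a
K\"ahler manifold, and $(M,h)$ a Nakano semi-positive vector bundle on $X$.
Then $f_*(K_{X/Y}\ot M)$ is locally free, and its $L^2$-metric is a smooth
Hermitian metric which is Nakano, hence Griffiths, semi-positive.
\end{thm}

The second is the analytic version of a theorem of Grothendieck.

\begin{thm}[{\cite[3.2]{Fl}; see also \cite[Theorem 2.3]{FL}}]\label{lin}
Let $f:X\to Y$ be a proper morphism of complex spaces, and $F$ a coherent sheaf
on $X$ which is flat over $Y$.
Then the functor $T\mapsto H^0(X\times_YT,F_T)$ on complex spaces over $Y$ is
represented by a linear fiber space $H\to Y$.
\end{thm}

We spell this out when $F$ is a vector bundle.
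Over a small open set $V\subset Y$, a linear fiber space has the form
$$
	H|_V=\{(t,v)\in V\times\BC^N\mid A(t)v=0\}
$$
for a holomorphic matrix $A$.
Taking for $T$ a point, an open subset of $V$, and $H$ itself, we obtain the
following.
\begin{itemize}
\item[(a)] For every $t\in V$ there is a linear isomorphism
$\ker A(t)\to H^0(X_t,F|_{X_t})$, written $v\mapsto s_{t,v}$.
\item[(b)] We have $(f_*F)|_V=\{v\in\CO_V^N\mid Av=0\}$, and the section of $F$
given by such a $v$ restricts to $s_{t,v(t)}$ on $X_t$.
\item[(c)] The value $s_{t,v}(x)\in F$ is continuous in
$(x,(t,v))\in X\times_YH$, being the value of the universal section.
\end{itemize}

\begin{thm}[{\cite{GR}}]\label{ext}
Let $Z$ be a nowhere dense analytic subset of a complex manifold $V$.
A psh function on $V\sm Z$ has a unique psh extension to $V$ if it is bounded
above near each point of $Z$, or if $Z$ has codimension at least $2$.
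\end{thm}

Recall that the Lelong number of a psh function $\vph$ at $x$ is
$\nu(\vph,x)=\liminf_{z\to x}\vph(z)/\log|z-x|\ge0$.
The fourth result is a case of Demailly's regularization theorem \cite{D92}, in
the form given by B{\l}ocki and Ko{\l}odziej for manifolds that need not be
compact.

\begin{thm}[{\cite[Theorem 2]{BK}}]\label{reg}
Let $(P,\omega)$ be a Hermitian manifold and $\gamma$ a continuous real
$(1,1)$-form on $P$.
Let $\vph$ be a quasi-psh function with $\gamma+\ai\partial\ol\partial\vph\ge0$
and with all Lelong numbers zero.
Then for every open $W\Subset P$ and every $\ep>0$ there is
$\psi\in C^\infty(W)$ with $\gamma+\ai\partial\ol\partial\psi\ge-\ep\omega$.
\end{thm}

Taking for $\gamma$ the curvature of a smooth metric, we see that a line bundle
is metrically nef if it has a singular metric whose local weights are psh with
zero Lelong numbers.

\begin{lem}\label{lelong}
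Let $\beta\not\equiv0$ be a holomorphic function with $|\beta|\le e^{-1}$ on a
domain in a complex vector space, and put $\Lam=-\log|\beta|$.
If a psh function $\vph$ satisfies $\vph\ge-a\log\Lam-c$ on $\{\beta\ne0\}$ for
constants $a\ge0$ and $c$, then all its Lelong numbers are zero.
\end{lem}

\begin{proof}
Let $z\to x$ along a line on which the germ of $\beta$ at $x$ is non-zero.
Then $\Lam(z)=O(|\log|z-x||)$, and hence
$\vph(z)/\log|z-x|\le(a\log\Lam(z)+c)/|\log|z-x||\to0$.
\end{proof}

\section{Metrics with logarithmic singularities and local freeness}

No fibration appears in this section.

\begin{notation}\label{nota}
Let $V\subset\BC^m$ be a ball centered at $0$, and $\beta\not\equiv0$ a
holomorphic function on $V$ with $|\beta|\le e^{-1}$.
Put $B=\{\beta=0\}$ and $\Lam=-\log|\beta|$.
Let $E\subset\CO_V^N$ be the kernel of a holomorphic matrix $A$.
We suppose that $E|_{V\sm B}$ is locally free and carries a smooth Griffiths
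semi-positive Hermitian metric $g$ such that
\begin{equation}\label{two}
	C^{-1}|v|^2\le|v|_g^2\le C\Lam^n|v|^2
\end{equation}
for all local sections $v$ of $E|_{V\sm B}$.
Here $|\cdot|$ is the Euclidean norm of $\BC^N$, and $C>0$ and $n\ge0$ are
constants.
\qedd
\end{notation}

\begin{prop}\label{free}
In \ref{nota}, the sheaf $E$ is a subbundle of $\CO_V^N$ near $0$.
\end{prop}

\begin{proof}
Let $r$ be the dimension of $\ker A(t)$ for general $t$.
If $r=0$ then $E=0$, so suppose $r>0$.

{\it Step 1: The Pl\"ucker vector.}
Cramer's rule gives $v_1,\dots,v_r\in H^0(V,E)$ which form a basis of $\ker A(t)$
for general $t$.
Divide $v_1\wed\dots\wed v_r$ by the greatest common divisor of its coordinates
in the factorial ring $\CO_{V,0}$.
After shrinking $V$, we obtain a holomorphic map $p:V\to\bigwedge^r\BC^N$ whose
zero set $Z$ has codimension at least $2$.
For general $t$, the equations $A(t)v=0$ and $v\wed p(t)=0$ are equivalent.
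By the identity theorem,
$$
	E=\{v\in\CO_V^N\mid v\wed p=0\}.
$$
By continuity every $p(t)$ is decomposable, so the kernel of $v\mapsto v\wed p(t)$
has dimension $r$ whenever $p(t)\ne0$.
Therefore $E$ is a subbundle over $V\sm Z$, and $p$ is a frame of $\det E$ there.
It remains to show that $p(0)\ne0$.

{\it Step 2: Non-vanishing.}
Since $\det g$ is semi-positive, the function $u=-\log|p|^2_{\det g}$ is psh on
$V\sm(B\cup Z)$.
Taking determinants in \eqref{two}, we have on this set
$$
	-\log|p|^2-nr\log\Lam-r\log C\ \le\ u\ \le\ -\log|p|^2+r\log C.
$$
By the second inequality, $u$ is bounded above near each point of $B\sm Z$.
So by \ref{ext} it extends as a psh function, first to $V\sm Z$ and then to $V$.
In particular $u$ is bounded above near $0$.
The first inequality now gives a constant $c$ with
$$
	\log|p|^2\ge-nr\log\Lam-c
$$
near $0$, outside $B\cup Z$ and hence, by continuity, outside $B$.
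By \ref{lelong}, we have $\nu(\log|p|^2,0)=0$.
This means that $p(0)\ne0$.
\end{proof}

We use singular Hermitian metrics in the sense of \cite{HPS}.
Such a metric $g$ is {\it Griffiths semi-positive} if $\log|\xi|^2_{g^*}$ is psh
(or identically $-\infty$) for every local holomorphic section $\xi$ of the dual
bundle.

\begin{lem}\label{pos}
In \ref{nota}, after shrinking $V$, the metric $g$ has a unique extension to a
Griffiths semi-positive singular Hermitian metric on $E$.
The local weights of the induced metric on $\OP$ are psh with zero Lelong
numbers.
\end{lem}

\begin{proof}
By \ref{free}, after shrinking $V$ and enlarging $C$, we may assume that
$E=\CO_V^r$ and that \eqref{two} holds for the Euclidean norm of $\BC^r$.
Dually,
\begin{equation}\label{dual}
	C^{-1}\Lam^{-n}|\xi|^2\le|\xi|^2_{g^*}\le C|\xi|^2\quad\text{on } V\sm B.
\end{equation}
Let $\xi$ be a local section of $E^*$.
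By \eqref{dual} and \ref{ext}, $\log|\xi|^2_{g^*}$ has a unique psh extension
$\psi_\xi$ across $B$.
The function $e^{\psi_\xi}$ is also psh, so its value at a point $y$ is the limit
of its means over the balls $D_\rho$ with center $y$ and radius $\rho\to0$.
As $g^*$ is bounded, this limit is unchanged when $\xi$ is replaced by the
constant section $\xi(y)$. Thus
$$
	e^{\psi_\xi(y)}=\lim_{\rho\to0}\frac1{\lambda(D_\rho)}
	\int_{D_\rho\sm B}|\xi(y)|^2_{g^*(t)}\,d\lambda(t),
$$
where $\lambda$ is the Lebesgue measure.
The right-hand side is a limit of semi-positive Hermitian forms in $\xi(y)$, so
it is such a form itself.
We take it as $g^*(y)$.
Then $\log|\xi|^2_{g^*}=\psi_\xi$ everywhere, which gives the required extension.
It is unique because each $\psi_\xi$ is.

On a standard chart $V\times\BC^{r-1}$ of $\BP(E)$, the weight of the induced
metric is $\vph(t,w)=\log|(1,w)|^2_{g^*(t)}$.
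Over $V\sm B$ it is psh, since $\OP$ is a quotient of the pull-back of $(E,g)$.
By \eqref{dual}, it is locally bounded above on the whole chart, and
$\vph\ge-n\log\Lam-\log C$.
We conclude by \ref{ext} and \ref{lelong}.
\end{proof}

\section{Two-sided bounds for canonical $L^2$-metrics}

We return to the situation of \ref{mt}.
By \S 2, the sheaf $F=K_{X/Y}\ot M$ is locally free on $X$ and flat over $Y$.
Fix a point of $Y$ and a small coordinate ball $V$ centered at it.
Let $A$, $H$ and $s_{t,v}$ be as described after \ref{lin}.
Let $\beta$ generate the ideal of $B$ on $V$, with $|\beta|\le e^{-1}$, and put
$\Lam=-\log|\beta|$.
Finally, let $V'\Subset V$ be a smaller concentric ball.

\begin{prop}\label{bound}
There is a constant $C>0$ such that
$$
	C^{-1}|v|^2\le\|s_{t,v}\|^2\le C\Lam(t)^n|v|^2
$$
for all $t\in V'\sm B$ and all $v\in\ker A(t)$.
\end{prop}

\begin{proof}
By homogeneity, it is enough to consider points of the compact set
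$$
	S=\{(t,v)\in H\mid t\in\ol{V'},\ |v|=1\}.
$$

{\it Step 1: Upper bound.}
Cover the compact set $f^{-1}(\ol{V'})$ by finitely many open sets $U'$, each
relatively compact in a neighborhood $U$ as in \ref{vol}.
On $X_t\cap U$, write $s_{t,v}=\eta\ot a_{t,v}$ with $a_{t,v}$ a section of $M$.
By (c), the function $|a_{t,v}(x)|_h$ is continuous, hence bounded, on the compact
set $\ol{U'}\times_YS$.
By \ref{vol}, the contribution of $X_t\cap U'$ to $\|s_{t,v}\|^2$ is at most a
constant times $\Lam(t)^n$.
Summing over the cover gives the upper bound.

{\it Step 2: Lower bound.}
Let $(t_0,v_0)\in S$, where $t_0$ may lie in $B$.
By (a), the section $s_{t_0,v_0}$ is not zero.
As $X_{t_0}$ is reduced, it has a non-zero value at some regular point $x_0$ of
$X_{t_0}$.
Near $x_0$ the map $f$ is a submersion, so it is given by $(w,t)\mapsto t$ in
coordinates with $x_0=(0,t_0)$.
Write $s_{t,v}=dw_1\wed\dots\wed dw_n\ot a_{t,v}(w)$.
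By (c), there are $\delta,\rho>0$ and a neighborhood $S_0$ of $(t_0,v_0)$ in $S$
such that $|a_{t,v}(w)|_h\ge\delta$ for $(t,v)\in S_0$ and $\max_i|w_i|<\rho$.
Integrating over this polydisc alone, we obtain
$$
	\|s_{t,v}\|^2\ge\delta^2(2\pi\rho^2)^n
	\qquad ((t,v)\in S_0,\ t\notin B).
$$
Finitely many such sets $S_0$ cover $S$, and the lower bound follows.
\end{proof}

\begin{proof}[Proof of \ref{mt}]
By (b), the sheaf $E|_V$ is the kernel of $A$.
By \ref{smooth}, it is locally free outside $B$, and its $L^2$-metric is smooth
and Griffiths semi-positive there.
By (b) and \ref{bound}, the estimate \eqref{two} holds on $V'$.
So we are in the situation of \ref{nota} around an arbitrary point of $Y$.

Proposition \ref{free} gives (1).
It also shows that the Euclidean norm of $\BC^N$ restricts to a smooth metric on
$E$, which is locally comparable with the norm defined by any frame.
Since $\beta$ differs from $t_1\cdots t_k$ by a unit, \eqref{two} is the estimate
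in (3).
The local extensions given by \ref{pos} glue by uniqueness, which proves (2).
By the same lemma, the metric induced on $\OP$ has psh weights with zero Lelong
numbers.
Hence (4) follows from \ref{reg}.
\end{proof}

\end{document}
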